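\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)}, ref=\roman*, leftmargin=*, widest=iii}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dens}{dens}

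\title[A short proof that $\ell_1$ has no tiling by balls]
{A short proof that \texorpdfstring{$\ell_1$}{ell1} has no tiling by balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46B04, 05B45}
\keywords{Tiling by balls, star-finite covering, point-finite covering, octahedral norm}

\begin{document}

\begin{abstract}
De Bernardi, Russo, Sezgek, and Somaglia recently proved that, for
$\aleph_0\leq\kappa<2^{\aleph_0}$, the space $\ell_1(\kappa)$ has neither a tiling nor a
star-$n$-finite covering by balls. We obtain both assertions from a single gliding hump
argument, which takes about a page and uses only the formula for the norm. The argument
shows more: in every covering of such a space by balls of positive radius, some point is
interior to infinitely many of the balls. In particular, $\ell_1$ has no star-finite
covering by balls, a case those authors left open. The same conclusion holds in every
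separable octahedral Banach space.
\end{abstract}
\maketitle

\section{Introduction}

In 1981 Klee \cite{Klee} discovered that $\ell_1(\kappa)$ can be partitioned into closed
balls of radius $1$ whenever $\kappa$ is an infinite cardinal with
$\kappa^{\aleph_0}=\kappa$. He also showed that no such partition exists when
$\kappa<2^{\aleph_0}$. Whether these smaller spaces can be tiled by balls that are allowed
to touch was decided only recently, by De Bernardi, Russo, Sezgek, and Somaglia
\cite{DRSS}. The purpose of this note is to give a short and elementary proof of their
theorem. Related results on disjoint tilings of $\ell_1(\kappa)$ by more general bodies,
and on its discrete Chebyshev sets, have since appeared in \cite{KS}.

A parallel line of research concerns coverings whose members may overlap, subject to a
finiteness condition (the definitions are recalled in Section~\ref{sec: prelim}). Fonf and
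Zanco proved that an infinite-dimensional $\ell_1(\kappa)$ has no locally finite covering
by balls \cite{FZ06}, and that $\ell_2$ has no point-finite one \cite{FZ14}. The latter
result was extended to infinite-dimensional Banach spaces that are uniformly rotund and
uniformly smooth, first in the separable case \cite{FLZ} and then for all densities below
the continuum \cite{DeB}. Star-finite coverings by balls were excluded in several classes
of Banach spaces in \cite{DSV}. For $\ell_1$ the star-finite problem is left open in
\cite{DRSS}, where the second clause of the following theorem is given as a partial
answer.

\begin{mainth}[De Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS}]\label{mth: A}
If $\aleph_0\leq\kappa<2^{\aleph_0}$ and $n\in\N$, then $\ell_1(\kappa)$ has
\begin{enumerate}
\item no tiling by balls;
\item no star-$n$-finite covering by balls of positive radius.
\end{enumerate}
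\end{mainth}

The proof in \cite{DRSS}, the only earlier one we know of, passes to a finite-dimensional
subspace, makes the induced covering countable by means of the perfect set property of
Borel sets, and applies the Baire category theorem to its singular points. These points
are supplied by two separate arguments: for tilings, by the solid angles of the regular
octahedron and Niven's irrationality theorem; for coverings, by an induction on the
dimension.

Our proof, in Section~\ref{sec: ell1}, needs none of these ingredients and does not
distinguish between the two clauses. We choose a geometric sequence $(t_j)$ and
coordinates $i_1<i_2<\cdots$ in such a way that no ball of the covering contains two of
the $2^{\aleph_0}$ points $\sum_j\pm t_je_{i_j}$. Since there are at most $\kappa$ balls,
this is a contradiction. All that is used about the covering is that each point is
interior to finitely many balls, so we actually obtain the first case of the following
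stronger result.

\begin{mainth}\label{mth: B}
Let $\X$ be one of the following spaces:
\begin{enumerate}
\item\label{i: ell1} $\ell_1(\kappa)$, where $\aleph_0\leq\kappa<2^{\aleph_0}$;
\item\label{i: octa} a separable octahedral Banach space.
\end{enumerate}
Then, for every covering of $\X$ by balls of positive radius, some point lies in the
interior of infinitely many of the balls. In particular, such a covering cannot be a
tiling, nor can it be star-finite or point-finite.
\end{mainth}

To our knowledge Theorem~\ref{mth: B} is new, but the devices in its proof are familiar.
The choice of the coordinates is a gliding hump argument. It exploits the fact that a step
along a new coordinate moves a point away from all previously considered centres, which is
also the basis of Klee's construction and of the packings in \cite{DRSSpack}. Sorting the
balls according to whether their trace on a separable subspace has interior points or is
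at most a singleton is an idea used in \cite{DeB} and \cite[Section~3.3]{DRSS}; see also
\cite[Proposition~3.3]{Klee}. What we add is the observation that, if the steps decrease
slowly enough, every ball entered along the way is left again.

Case \eqref{i: octa} plays no role in the proof of Theorem~\ref{mth: A} and is treated
separately in Section~\ref{sec: octa}. It applies, for example, to $L_1[0,1]$ and
$C[0,1]$. It also bears on packings: by \cite[Theorem~B]{DRSSpack}, the lattice
simultaneous packing and covering constant of every separable octahedral Banach space has
the optimal value $1$, and we now see that none of these spaces can be tiled by balls.

\section{Preliminaries}\label{sec: prelim}

All spaces are real, $\N=\{1,2,\dots\}$, and $\dens(\X)$ is the least cardinality of a
dense subset of $\X$. A \emph{ball} is a set $B=B(a,r)=\{x\colon\|x-a\|\leq r\}$ with
$r>0$. We write $c(B)=a$ and $r(B)=r$, and recall that $\inte B=\{x\colon\|x-a\|<r\}$. If
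$\kappa$ is an infinite cardinal, we regard $\N$ as a subset of $\kappa$ and denote the
unit vectors of $\ell_1(\kappa)$ by $e_i$. Finitely supported vectors with rational
coordinates are dense in $\ell_1(\kappa)$, so $\dens(\ell_1(\kappa))\leq\kappa$.

A \emph{tiling by balls} is a covering by balls with pairwise disjoint interiors. A family
of sets is \emph{star-finite} (\emph{star-$n$-finite}) if every member meets only finitely
many (at most $n$) other members. It is \emph{point-finite} if no point belongs to
infinitely many members, and \emph{locally finite} if every point has a neighbourhood that
meets only finitely many members. A star-finite family is point-finite, because the
members containing a given point all meet each other.

For a family $\B$ of balls in $\X$ and a set $E\subseteq\X$, put
\[ \B[E]\coloneqq\{B\in\B\colon E\cap\inte B\neq\emptyset\}. \]
We say that $\B$ has \emph{point-finite interiors} if $\B[\{x\}]$ is finite for every
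$x\in\X$; then $\B[E]$ is finite for every finite set $E$. Tilings have this property, and
so do point-finite families, hence also star-finite and star-$n$-finite ones. We shall
need the following standard count (compare \cite[Lemma~2.2]{DSV}).

\begin{fact}\label{fact: count}
If $\B$ is a family of balls with point-finite interiors in a normed space
$\X\neq\{0\}$, then $|\B|\leq\dens(\X)$.
\end{fact}

\begin{proof}
If $D$ is dense in $\X$, then $D$ is infinite and $\B$ is the union of the finite sets
$\B[\{d\}]$, $d\in D$.
\end{proof}

\section{Proof of Theorem \ref{mth: A}}\label{sec: ell1}

The idea is to walk from the origin with steps of lengths $t_1,t_2,\dots$, each one along
a new coordinate on which the centres of all the balls met so far are small. If the $k$-th
step enters a new ball, it does so to depth at most $t_k$. Every later step increases the
distance from the centre of that ball by more than half of its own length, and the later
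steps have total length $2t_k$. So the walk ends outside the ball. The sign of each step
is free, and this gives $2^{\aleph_0}$ endpoints.

\begin{proposition}\label{prop: main}
Let $\kappa$ be an infinite cardinal and let $\B$ be a family of balls in $\ell_1(\kappa)$
with point-finite interiors. Then there is a set $K\subseteq\ell_1(\kappa)$ of cardinality
$2^{\aleph_0}$ that meets each member of $\B$ in at most one point.
\end{proposition}

\begin{proof}
Let $\Y\coloneqq\ell_1(\N)\subseteq\ell_1(\kappa)$ and let $(d_k)_{k\geq0}$ be a dense
sequence in $\Y$ with $d_0=0$. Choose $t_0>0$ such that $t_0\geq r(B)$ for each of the
finitely many balls $B\in\B[\{0\}]$, and put $t_k\coloneqq(2/3)^kt_0$. Thus
\begin{equation}\label{eq: tail}
\sum_{j>k}t_j=2t_k\qquad(k\geq0).
\end{equation}

We choose $i_1<i_2<\cdots$ in $\N$ recursively. If $k\geq0$ and $i_1,\dots,i_k$ have been
chosen, set
\[ E_k\coloneqq\{d_k\}\cup\Bigl\{\sum_{j=1}^k\sigma_jt_je_{i_j}\colon
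\sigma\in\{-1,1\}^k\Bigr\}
\qquad\text{and}\qquad \B_k\coloneqq\B[E_0\cup\dots\cup E_k]; \]
in particular, $E_0=\{0\}$. The family $\B_k$ is finite, and the coordinates of each
centre are summable. Hence there is $i_{k+1}\in\N$, larger than the previous indices, such
that
\begin{equation}\label{eq: small}
|c(B)(i_{k+1})|<t_{k+1}/4\qquad\text{for all }B\in\B_k.
\end{equation}
This completes the recursion. Different choices of signs give different vectors, so
\[ K\coloneqq\Bigl\{\sum_{j=1}^\infty\sigma_jt_je_{i_j}\colon
\sigma\in\{-1,1\}^{\N}\Bigr\}\subseteq\Y \]
has cardinality $2^{\aleph_0}$. Now fix $B=B(a,r)\in\B$.

\smallskip
\emph{Case 1: $B\in\B_k$ for some $k$.} Take the least such $k$. Let
$x=\sum_j\sigma_jt_je_{i_j}\in K$, and let $x_m\in E_m$ ($m\geq 0$) be the $m$-th partial
sum of this series. We first note that
\begin{equation}\label{eq: entry}
\|x_k-a\|\geq r-t_k.
\end{equation}
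For $k=0$ this holds because $t_0\geq r$. For $k\geq1$, the minimality of $k$ gives
$x_{k-1}\notin\inte B$, that is, $\|x_{k-1}-a\|\geq r$; since $\|x_k-x_{k-1}\|=t_k$, we
again get \eqref{eq: entry}.

If $j>k$, then $B\in\B_{j-1}$, so $|a(i_j)|<t_j/4$ by \eqref{eq: small}. The vectors $x$
and $x_k$ differ only in the coordinates $i_j$ with $j>k$, where $x_k$ vanishes.
Therefore, by \eqref{eq: tail},
\begin{align*}
\|x-a\|-\|x_k-a\|&=\sum_{j>k}\bigl(|\sigma_jt_j-a(i_j)|-|a(i_j)|\bigr)\\
&\geq\sum_{j>k}\bigl(t_j-2|a(i_j)|\bigr)>\frac12\sum_{j>k}t_j=t_k.
\end{align*}
Adding \eqref{eq: entry}, we obtain $\|x-a\|>r$. Thus $B\cap K=\emptyset$.

\smallskip
\emph{Case 2: $B$ belongs to no $\B_k$.} Then the open set $\inte B$ contains no $d_k$, so
it is disjoint from $\Y$. Let $a'\in\Y$ be the vector that agrees with $a$ on $\N$. As
$a'\notin\inte B$, every $y\in\Y$ satisfies
\[ \|y-a\|=\|y-a'\|+\|a'-a\|\geq\|y-a'\|+r. \]
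Thus $B\cap K\subseteq B\cap\Y\subseteq\{a'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: A} and Theorem~\ref{mth: B}\eqref{i: ell1}]
Let $\aleph_0\leq\kappa<2^{\aleph_0}$ and suppose that $\B$ is a covering of
$\ell_1(\kappa)$ by balls with point-finite interiors. Since $\B$ covers the set $K$ of
Proposition~\ref{prop: main}, we have $|\B|\geq2^{\aleph_0}$. But $|\B|\leq\kappa$ by
Fact~\ref{fact: count}, a contradiction. This proves
Theorem~\ref{mth: B}\eqref{i: ell1}. Tilings and star-$n$-finite coverings have
point-finite interiors, so both clauses of Theorem~\ref{mth: A} follow.
\end{proof}

\begin{remark}\label{rmk: complete}
Completeness is used to sum the series that define $K$, and Theorem~\ref{mth: B} fails
without it. Indeed, the space of finitely supported vectors in $\ell_1$ has countable
dimension, and so it has a star-finite covering by balls \cite[Theorem~2.12]{DSV}. The
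finite-dimensional method of \cite{DRSS} yields, besides Theorem~\ref{mth: A}, analogous
statements for that incomplete space and for other spaces with suitable finite-dimensional
subspaces. We do not recover those statements, and we do not discuss the separate results
of \cite{DRSS} on sums with $c_0$ and $c_{00}$.
\end{remark}

\section{Coverings of octahedral spaces}\label{sec: octa}

In a separable space the balls can be listed in advance, so a single walk suffices and
Case~2 disappears. What remains works whenever one can step away from finitely many points
at once.

Recall that a normed space $\X$ is \emph{octahedral} (see \cite{God}) if, for every
finite-dimensional subspace $\Z\subseteq\X$ and every $\e>0$, there is a unit vector $u$
such that $\|z+\lambda u\|\geq(1-\e)(\|z\|+|\lambda|)$ for all $z\in\Z$ and
$\lambda\in\R$. In such a space, for every finite set $F\subseteq\X$ and every $t>0$,
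there is a unit vector $u$ with
\begin{equation}\label{eq: octa}
\|z+tu\|>\|z\|+t/2\qquad\text{for all }z\in F.
\end{equation}
To see this, let $\Z$ be the span of $F$ and take $\e$ so small that $\e(\|z\|+t)<t/2$ for
all $z\in F$.

\begin{proof}[Proof of Theorem~\ref{mth: B}\eqref{i: octa}]
Suppose that $\B$ is a covering of $\X$ by balls with point-finite interiors. By
Fact~\ref{fact: count} we can write $\B=\{B_m\colon m\in\N\}$. Define $(t_k)_{k\geq0}$ as
in the proof of Proposition~\ref{prop: main} and put $x_0\coloneqq0$. Given
$x_0,\dots,x_k$, consider the finite family
\[ \B_k\coloneqq\B[\{x_0,\dots,x_k\}]\cup\{B_m\colon1\leq m\leq k\}. \]
By \eqref{eq: octa}, there is $x_{k+1}\in\X$ such that $\|x_{k+1}-x_k\|=t_{k+1}$ and
\[ \|x_{k+1}-c(B)\|>\|x_k-c(B)\|+t_{k+1}/2\qquad\text{for all }B\in\B_k. \]
Since $\X$ is complete, the sequence $(x_k)$ converges to some $x\in\X$.

Let $B=B(a,r)\in\B$ and let $k$ be the least index with $B\in\B_k$. If $k=0$, then
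$t_0\geq r$, while if $k\geq1$, then $x_{k-1}\notin\inte B$. In either case
$\|x_k-a\|\geq r-t_k$. Hence, by \eqref{eq: tail},
\[ \|x-a\|=\|x_k-a\|+\sum_{j>k}\bigl(\|x_j-a\|-\|x_{j-1}-a\|\bigr)
>r-t_k+\frac12\sum_{j>k}t_j=r. \]
So $x$ belongs to no member of $\B$, a contradiction.
\end{proof}

\end{document}
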